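\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathrm{Ball}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{From coarse balanced separators\\to tree decompositions of comparable radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every weighting of the vertices of a graph has a balanced separator covered by $k$ balls of radius $r$. Abrishami et al.\ proved that the graph then has a tree decomposition whose bags are covered by $\Oh(k^2\log k)$ balls of radius $\Oh(rk^2\log k)$, and asked whether the radius can be made independent of $k$. We show that it can: $\Oh(k\log^*k)$ balls of radius $\Oh(r)$ suffice, and so do $\Oh(k)$ balls of radius $\Oh(r\log^*k)$. We also show that no bounded number of balls of radius less than $2r$ suffices, which disproves the conjecture that the radius can be kept equal to $r$.
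\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Coarse graph theory}, in the form proposed by Georgakopoulos and Papasoglu~\cite{GP}, asks which theorems of structural graph theory survive when vertices are replaced with balls of bounded radius. Call a set of vertices \emph{$(k,r)$-coverable} if it lies in a union of at most $k$ balls of radius $r$. Tree decompositions with coverable bags give the coarse notion of treewidth. By results of Nguyen, Scott, and Seymour~\cite{NSS} and of Hickingbotham~\cite{Hick}, they characterize the graphs that are quasi-isometric to graphs of bounded treewidth.

This paper concerns the relation between such decompositions and separators. A set $X$ is a \emph{balanced separator} for a weight function $\mu\colon V(G)\to\R_{\geq0}$ if no component of $G-X$ carries more than half of the total weight. Following Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{ACKPPR}, we say that $G$ has \emph{distance-$r$ balanced separator number} at most $k$ if each weight function has a $(k,r)$-coverable balanced separator. For $r=0$, this number is within a constant factor of the treewidth plus one~\cite{RS}.

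For general $r$, it is proved in~\cite{ACKPPR} that such a graph has a tree decomposition with $(\Oh(k^2\log k),\Oh(rk^2\log k))$-coverable bags. That paper leaves open whether the radius can be bounded in terms of $r$ alone, even if the number of balls may be an arbitrary function of $k$ and $r$. Our main result answers this question, with an almost linear number of balls.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that for all integers $k\geq2$ and $r\geq1$, every graph of distance-$r$ balanced separator number at most $k$ has
\begin{enumerate}[label=(\roman*),nosep]
\item a tree decomposition with $(ck\log^*k,\,cr)$-coverable bags, and
\item a tree decomposition with $(ck,\,cr\log^*k)$-coverable bags.
\end{enumerate}
\end{theorem}

Conversely, in any tree decomposition every weight function is balanced by some bag. Thus the two notions agree up to constant factors and a single factor $\log^*k$, which may be placed on either parameter. Long subdivisions of $K_k$ show that $\Omega(k)$ balls are needed whatever the radius. Our second result shows that the radius has to grow by a constant factor. It disproves the conjecture, stated as~\cite[Conjecture~1.3]{CCK}, that boundedly many balls of the original radius always suffice.

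\begin{theorem}\label{thm:lower}
For all positive integers $r$ and $\ell$, there is a graph of distance-$r$ balanced separator number at most $37$ that has no tree decomposition with $(\ell,2r-1)$-coverable bags.
\end{theorem}

Let us outline the proof of Theorem~\ref{thm:main}. The usual recursion cuts the graph by one separator after another. In the coarse setting a new separator may pass through many old balls, which then stay on both of its sides. Merging those balls is what makes the radius grow in~\cite{ACKPPR}. We instead choose the separators in advance, so that old balls never accumulate in many distant places. The key is a counting statement (Lemma~\ref{lem:sequence}): if we repeatedly separate a widely spread group of balls that has not been separated yet, then the number of steps is linear in the number of balls. We derive it from a labelling of the vertices in which most balls see few labels (Lemma~\ref{lem:labels}). The counting statement lets us build a hierarchy of separators by an amortized argument. Passing between consecutive levels of the hierarchy is a problem about only $k^{\Oh(1)}$ vertices, and this is where the factor $\log^*k$ arises.

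\paragraph*{Relation to earlier work.}
A radius independent of $k$ was known in restricted classes. An earlier version of~\cite{ACKPPR} treated graphs of bounded doubling dimension. Assuming that every induced subgraph has $(k,r)$-coverable balanced separators, Chudnovsky and Hickingbotham~\cite{CH} obtained radius $2$ for $r=1$ in graphs with no induced $K_{t,t}$. Under the same assumption, Chudnovsky, Codsi, and Kaneshiro~\cite{CCK} obtained radius $r$ in $K_{t,t}$-induced-minor-free graphs of bounded clique number. Theorem~\ref{thm:lower} makes no claim about this hereditary setting.

Our proofs are self-contained, but several ideas have precedents. Lemma~\ref{lem:shatter} is in the spirit of the projection closure of Drange et al.~\cite{Drange}. Lemma~\ref{lem:threads} is related to the iterated layering of Klein, Plotkin, and Rao~\cite{KPR} and to the tree-ordered nets of Filtser et al.~\cite{Filtser}. Lemma~\ref{lem:local} uses multiplicative weights, and its second part enlarges new balls to cover the remains of old ones, as in~\cite{ACKPPR}. Lemma~\ref{lem:hierarchy} uses batched rebuilding in the style of Bentley and Saxe~\cite{BS}.

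\paragraph*{Further research.}
We do not know whether the factor $\log^*k$ can be removed, that is, whether $\Oh(k)$ balls of radius $\Oh(r)$ suffice. By Lemma~\ref{lem:global}, it would be enough to improve Lemma~\ref{lem:local}. The best constant in the radius is also unknown: it is at least $2$, and our proof, which is not optimized, gives $3103$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $\log^*x$ is the number of times one has to apply $\log$ to $x$ to get a value at most $1$.

\paragraph*{Graphs.}
Graphs are finite and simple, and components are identified with their vertex sets. For a vertex or a set of vertices $X$, we write $\B(X,\rho)$ for the set of vertices at distance at most $\rho$ from $X$ in $G$. The set of vertices outside $D$ with a neighbor in $D$ is denoted by $N(D)$. A set is \emph{$\rho$-scattered} if its vertices are pairwise at distance more than $\rho$. We use two observations without further mention.
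\begin{itemize}[nosep]
\item If $\dist(v,C)>\rho+r$, then $\B(v,\rho)$ lies in one component of $G-\B(C,r)$.
\item A set with no $\rho$-scattered subset of size $\ell+1$ is $(\ell,\rho)$-coverable.
\end{itemize}
A path in a rooted forest is \emph{vertical} if it joins a node to one of its ancestors; single nodes count as vertical paths.

\paragraph*{Balanced separators.}
With $k$ and $r$ fixed, a set $C$ \emph{halves} a weight function $\mu$ if $|C|\leq k$ and $\B(C,r)$ is a balanced separator for $\mu$. It halves a set of vertices if it halves its indicator function. So $G$ has distance-$r$ balanced separator number at most $k$ if and only if every weight function is halved by some set.

\paragraph*{Tree decompositions.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in some bag and the bags containing any given vertex form a nonempty subtree.

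We describe tree decompositions of a connected graph $G$ by a game. At each moment there is a connected set $D$, the \emph{territory}, which is initially $V(G)$. In a \emph{move} we play a set $C$ of \emph{centers}, and the vertices of $D\cap\B(C,r)$ are \emph{removed}. The \emph{bag} of the move is
\[N(D)\cup\bigl(D\cap\B(C,r)\bigr).\]
An opponent then picks a component $D'$ of $G[D]-\B(C,r)$ as the next territory; if there is none, the play ends. Note that $N(D')$ is contained in the bag of the move.

If a strategy ends every play within a bounded number of moves, then its game tree, with these bags, is a tree decomposition. Indeed, each vertex is removed at exactly one node, and otherwise it appears exactly at those descendants whose territories it neighbors. An edge lies in the bag where the later of its ends is removed.

At any moment, say with territory $U$, we may start a \emph{shadow play}. It begins with territory $V(G)$, the same centers are played in both plays, and the shadow territory is always the component that contains the real one. If the real and shadow territories are later $D$ and $W$, then $N(D)\subseteq N(U)\cup N(W)$. Hence each real bag lies in the union of $N(U)$ and the corresponding shadow bag.

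\section{Main proof}\label{sec:main}

Throughout this section, $k\geq2$ and $r\geq1$ are integers, and $G$ is an $n$-vertex graph of distance-$r$ balanced separator number at most $k$. This property passes to components, so we assume that $G$ is connected. We set
\[K\coloneqq1152k^2,\qquad s\coloneqq K(K+1),\qquad \varphi\coloneqq8ks,\qquad \Delta\coloneqq3100r.\]

\paragraph*{Separating a fixed family of balls.}
We first separate a given family of balls using few centers. It is important that $\sigma$ below may exceed $r$.

\begin{lemma}\label{lem:shatter}
Let $\sigma\in\N$ and $A\subseteq V(G)$. There is a set $Y$ with $|Y|\leq|A|/(8k)$ such that for every component $W$ of $G-\B(Y,r)$, the set $A\cap\B(W,\sigma)$ is $(K,14(\sigma+r))$-coverable.
\end{lemma}
\begin{proof}
Put $\rho\coloneqq\sigma+r$, $M\coloneqq40k^2$, $\lambda\coloneqq32k^2$, and $w\coloneqq M+\lambda$, so that $K=16w$. A \emph{tuple} is a $14\rho$-scattered subset of $A$ of size $K$.

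For each tuple $T$, fix a set $C_T$ of at most $4k$ vertices such that each component of $G-\B(C_T,r)$ contains at most $4w$ vertices of $T$. To get it, halve $T$, and then halve the part of $T$ in each of the at most three components that contain more than $4w$ of its vertices. Let
\[E_T\coloneqq T\setminus\B(C_T,7\rho).\]
As $T$ is $14\rho$-scattered, $|E_T|\geq K-4k\geq11w$. Grouping greedily, we can therefore split the components of $G-\B(C_T,r)$ into three groups, each containing at least $w$ vertices of $E_T$.

We build $Y$, starting from $\emptyset$, by adding sets of the form $C_T$. A tuple $T$ is \emph{alive} if $E_T\subseteq\B(W,\sigma)$ for some component $W$ of $G-\B(Y,r)$. A vertex is \emph{active} if it lies in $E_T$ for some alive tuple $T$. Enlarging $Y$ creates no alive tuples and no active vertices. It suffices to reach a state with no alive tuple.

For $U\subseteq A$ and $S\subseteq V(G)$, say that $S$ \emph{guards} $U$ if $E_T\subseteq U\cup\B(S,\rho)$ for every alive tuple $T$ such that $E_T$ meets $U$. This property also persists when $Y$ grows.

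\begin{claim}\label{clm:descent}
Suppose that $|U|\geq\lambda$ and that $U$ is guarded by a set $S$ with $|S|\leq M$. Then for some $m\geq0$ we can add $m$ sets $C_T$ to $Y$ so that afterwards at least $(m+1)\lambda$ vertices of $U$ are inactive.
\end{claim}
\begin{claimproof}
We use induction on $|U|$. Call a tuple $T$ \emph{relevant} if it is alive and $E_T$ meets $U$. If there is none, take $m=0$. Otherwise, we may assume that for every $c\in S$ there is a relevant $T$ such that $E_T$ meets $\B(c,\rho)$, since the other elements of $S$ can be dropped. We choose a relevant tuple $T$ as follows.
\begin{itemize}[nosep]
\item \emph{Case 1: $|S\cap\B(z,2\rho)|\geq4k$ for some vertex $z$.} Choose $T$ so that $E_T$ meets $\B(c,\rho)$ for some $c\in S\cap\B(z,2\rho)$. By the definition of $E_T$, we then have $\dist(z,C_T)>4\rho$.
\item \emph{Case 2: there is no such $z$.} Choose $T$ arbitrarily.
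\end{itemize}
Add $C_T$ to $Y$. Let $V_1,V_2,V_3$ be the unions of the three groups of components of $G-\B(C_T,r)$, and define
\[U_i\coloneqq\{a\in U: \B(a,\sigma)\subseteq V_i\},\qquad S_i\coloneqq C_T\cup\bigl(S\cap\B(V_i,\rho+\sigma)\bigr).\]
At most $M$ vertices of $E_T$ lie in $\B(S,\rho)$, and the others lie in $U$. Hence $|U_i|\geq w-M=\lambda$. The sets $U_i$ are disjoint, so each is smaller than $U$.

We check that $S_i$ guards $U_i$. Let $T'$ be alive, as witnessed by a component $W$, and let $E_{T'}$ meet $U_i$. Then $W\subseteq V_i$, so $E_{T'}\subseteq\B(V_i,\sigma)$. Take any $a\in E_{T'}$. If $a\in\B(c,\rho)$ for some $c\in S$, then $c\in S_i$. Otherwise $a\in U$. In this case either $a\in\B(C_T,\rho)$, or $\B(a,\sigma)$ lies in one component of $G-\B(C_T,r)$ and so $a\in U_i$.

Next, we show that $|S_i|\leq M$ for at least two indices $i$. In Case~1, the ball $\B(z,3\rho+\sigma)$ lies in one of the sets $V_i$. For each of the other two indices, no vertex of $S\cap\B(z,2\rho)$ belongs to $\B(V_i,\rho+\sigma)$, so $|S_i|\leq4k+(M-4k)$. In Case~2, at most $16k^2$ vertices of $S$ lie in $\B(C_T,2\rho)$. Every other vertex of $S$ belongs to $\B(V_i,\rho+\sigma)$ for only one $i$. Thus two indices satisfy $|S_i|\leq4k+16k^2+M/2\leq M$.

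Apply induction for these two indices, one after the other, adding $m_1$ and $m_2$ sets. In total we have added $m=m_1+m_2+1$ sets, and at least $(m_1+1)\lambda+(m_2+1)\lambda=(m+1)\lambda$ vertices of $U$ are inactive.
\end{claimproof}

As long as there is an alive tuple, the set of all active vertices has size at least $\lambda$ and is guarded by $\emptyset$, so we can apply Claim~\ref{clm:descent} to it. Each application deactivates some vertices, and at least $\lambda$ for every set it adds. So the process ends, and $|Y|\leq4k|A|/\lambda=|A|/(8k)$.
\end{proof}

\paragraph*{Labels.}
A ball of radius $14(\sigma+r)$ may still contain many vertices of $A$. Our next goal is a labelling in which most balls see a bounded \emph{number} of labels. We need an auxiliary lemma that does not involve separators.

Let $F$ be a rooted forest with a set $\Lambda(x)\subseteq V(G)$ at each node $x$. A \emph{thread} of $\Lambda$ is a pair $(a,I)$, where $I$ is a vertical path in $F$ and $a\in\Lambda(x)$ for all $x\in I$. A set of threads is \emph{coherent} if
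\begin{itemize}[nosep]
\item their paths have a common node, and their union is a vertical path $P$; and
\item for each thread $(a,I)$ in the set, $a\in\Lambda(x)$ holds also for all $x\in P$ below $I$.
\end{itemize}
Nonempty subsets of coherent sets are coherent.

\begin{lemma}\label{lem:threads}
Suppose that each $\Lambda(x)$ is $(\ell,\delta)$-coverable. Then there is a map $\pi$ from threads to $V(G)$ that satisfies $\dist(a,\pi(a,I))\leq3\delta$ for every thread $(a,I)$ and takes at most $\ell(\ell+1)$ values on every coherent set.
\end{lemma}
\begin{proof}
We use induction on $\ell$; for $\ell=0$ there are no threads. Fix a cover of each $\Lambda(x)$. Define the \emph{anchor} $\alpha(x)$ from the roots downwards. If $x$ has a parent $y$ and $\Lambda(x)$ meets $\Lambda(\alpha(y))$, put $\alpha(x)\coloneqq\alpha(y)$. Otherwise put $\alpha(x)\coloneqq x$ and call $x$ a \emph{start}. Let
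\[\Lambda'(x)\coloneqq\Lambda(x)\setminus\B\bigl(\Lambda(\alpha(x)),2\delta\bigr).\]
If $x$ is a start, then $\Lambda'(x)$ is empty. Otherwise some ball in the cover of $\Lambda(x)$ meets $\Lambda(\alpha(x))$, and so is disjoint from $\Lambda'(x)$. Thus each $\Lambda'(x)$ is $(\ell-1,\delta)$-coverable.

On threads of $\Lambda'$, let $\pi$ be given by induction. For any other thread $(a,I)$ of $\Lambda$, there is $x\in I$ with $\dist(a,\Lambda(\alpha(x)))\leq2\delta$. Let $\pi(a,I)$ be a center of the cover of $\Lambda(\alpha(x))$ at distance at most $3\delta$ from $a$.

Consider a coherent set whose paths have union $P$. The thread through the top of $P$ shows that some vertex lies in $\Lambda(x)$ for all $x\in P$. So if a node of $P$ is a start, then it is the anchor of all nodes of $P$ below it. Hence $\alpha$ takes at most two values on $P$, and the threads that are not threads of $\Lambda'$ receive at most $2\ell$ values.

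The paths of the remaining threads contain no start and have a common node, so $\alpha$ is constant on their union. On this union, $\Lambda'$ is obtained from $\Lambda$ by deleting one fixed set, which contains the vertex of none of these threads. They are therefore coherent for $\Lambda'$, and they receive at most $(\ell-1)\ell$ values.
\end{proof}

\begin{lemma}\label{lem:labels}
For every weight function $\mu$ there is a map $p\colon V(G)\to V(G)$ such that $\dist(v,p(v))\leq773r$ for all $v$, and the vertices $c$ with $|p(\B(c,4r))|>s$ have total weight at most $\mu(V(G))/(2k)$.
\end{lemma}
\begin{proof}
Order the vertices greedily as $u_1,\dots,u_n$, each time choosing $u_i$ to maximize
\[g_i\coloneqq\mu\bigl(\B(u_i,5r)\setminus\B(\{u_1,\dots,u_{i-1}\},5r)\bigr).\]
Then $g_1\geq\dots\geq g_n$ and $\sum_ig_i=\mu(V(G))$. For $0\leq j\leq\lceil\log n\rceil$, let $A_j\coloneqq\{u_i: i\leq2^j\}$, and let $Y_j$ be given by Lemma~\ref{lem:shatter} for $A_j$ and $\sigma=17r$. Note that $Y_0=\emptyset$. Let $j_d(v)$ be the least $j$ with $\dist(v,A_j)\leq dr$.

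Call a vertex $c$ \emph{good} if $\dist(c,Y_j)>5r$ for all $j\leq j_5(c)$. If this fails for some $j$, then $j\geq1$ and $c\in\B(Y_j,5r)\setminus\B(A_{j-1},5r)$. By the greedy choice, this set has weight at most $|Y_j|\,g_{2^{j-1}}$. So the vertices that are not good have total weight at most
\[\frac1{8k}\sum_{j\geq1}2^jg_{2^{j-1}}\leq\frac4{8k}\sum_ig_i=\frac{\mu(V(G))}{2k}.\]

Let $F$ be the forest of all pairs $(j,W)$, where $W$ is a component of $G-\B(Y_0\cup\dots\cup Y_j,r)$. The parent of $(j,W)$ is the pair $(j-1,W')$ with $W\subseteq W'$. Put $\Lambda(j,W)\coloneqq A_j\cap\B(W,17r)$. By the choice of $Y_j$, this set is $(K,252r)$-coverable. Let $\pi$ be given by Lemma~\ref{lem:threads}.

Let $c$ be good. For each $j\leq j_5(c)$, the ball $\B(c,4r)$ lies in $W_j$ for some node $(j,W_j)$, and these nodes form a vertical path. For each $v\in\B(c,4r)$, the triangle inequality gives
\begin{equation}\label{eq:windows}
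j_{17}(v)\leq j_{13}(c)\leq j_9(v)\leq j_5(c).
\end{equation}
Let $a(v)$ be the first vertex in the greedy order within distance $17r$ of $v$, so $a(v)\in A_{j_{17}(v)}$. Let $I(v)$ consist of the nodes $(j,W)$ with $v\in W$ and $j_{17}(v)\leq j\leq j_9(v)$. These definitions do not depend on $c$. We have $a(v)\in\Lambda(j,W_j)$ whenever $j_{17}(v)\leq j\leq j_5(c)$. Together with~\eqref{eq:windows}, this shows that the pairs $(a(v),I(v))$ for $v\in\B(c,4r)$ form a coherent set of threads.

Put $p(v)\coloneqq\pi(a(v),I(v))$ if $v$ is within distance $4r$ of a good vertex, and $p(v)\coloneqq v$ otherwise. Then $\dist(v,p(v))\leq17r+3\cdot252r=773r$, and $|p(\B(c,4r))|\leq s$ for every good $c$.
\end{proof}

We can now prove the counting statement. Unlike Lemma~\ref{lem:shatter}, it holds for separators chosen in any order, so it can be applied while the set $A$ is still growing.

\begin{lemma}\label{lem:sequence}
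Let $T_1,\dots,T_m$ be $\Delta$-scattered subsets of a set $A\subseteq V(G)$, each of size $2k+1$, and let $C_i$ halve $T_i$. Suppose that for all $i<j$ there is a component $W$ of $G-\B(C_i,r)$ with $T_j\subseteq\B(W,3r)$. Then $m\leq\varphi|A|$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:labels} with $\mu(v)\coloneqq|\{i: v\in C_i\}|$, and let $P_i\coloneqq p(\B(C_i,4r))$. The total weight is at most $km$, so $|P_i|\leq ks$ for at least $m/2$ indices $i$.

At least $k+1$ vertices of $T_i$ lie outside $\B(C_i,1550r)$, while each component of $G-\B(C_i,r)$ contains at most $k$ vertices of $T_i$. Hence two of them, $a_i$ and $b_i$, lie in different components. Since $2\cdot773r+4r=1550r$, neither $p(a_i)$ nor $p(b_i)$ belongs to $P_i$.

Select each vertex of $G$ independently with probability $q\coloneqq1/(2ks)$. Let $A'$ be the set of those $a\in A$ for which $p(a)$ is selected. Call $i$ \emph{successful} if $a_i,b_i\in A'$ and no vertex of $P_i$ is selected. If $|P_i|\leq ks$, this happens with probability at least $q^2(1-q)^{ks}\geq q^2/2$.

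Consider the multigraph on $A'$ with an edge $a_ib_i$ for each successful $i$. Suppose it has a cycle, and let $i$ be the least index on the cycle. As $A'$ is disjoint from $\B(C_i,4r)$, each ball $\B(a,3r)$ with $a\in A'$ lies in one component of $G-\B(C_i,r)$. By the hypothesis, every other edge of the cycle has both ends in the same component. Then so does $a_ib_i$, a contradiction.

Thus there are at most $|A'|$ successful indices. Taking expectations gives $mq^2/4\leq q|A|$, that is, $m\leq8ks|A|$.
\end{proof}

\paragraph*{Removing a small set.}
The next lemma will be used to pass between consecutive levels of the hierarchy. A strategy \emph{clears} a set $Q$ if it stops as soon as the territory is disjoint from $Q$, and every play stops or ends within a bounded number of moves. Its \emph{cost} is the size of the union of all sets of centers it plays, over all plays.

\begin{lemma}\label{lem:local}
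Let $L\geq2$ be an integer, $t\coloneqq\lfloor\log L\rfloor+1$, and $|Q|\leq L$. Then $Q$ is cleared by
\begin{enumerate}[label=(\roman*),nosep]
\item a strategy whose bags are $(\Oh(k\log^*L),\,5r)$-coverable, and by
\item a strategy whose bags are $(16k,\,\Oh(r\log^*L))$-coverable,
\end{enumerate}
each of cost at most $45kt^2|Q|$.
\end{lemma}
\begin{proof}
Let $n_0\coloneqq100$ and $n_{i+1}\coloneqq\lfloor2^{n_i/10}\rfloor$, and let $h$ be least with $n_h\geq t$. Then $h\leq t$ and $h=\Oh(\log^*L)$.

Both strategies proceed in \emph{rounds}, each consisting of one or more moves. In a round we play at most $\kappa$ centers, where $\kappa\geq k(h+1)$ will be specified later. These include $h+1$ \emph{required} sets, determined at the beginning of the round. One of them halves $Q\cap D$, where $D$ is the territory. This ensures that there are at most $t$ rounds.

There is one further required set for each $i\in\{0,\dots,h-1\}$, defined as follows. Divide the rounds into consecutive \emph{$i$-blocks} of length $n_i$. When an $i$-block begins, let $H$ be the set of centers played in the preceding $2n_{i+1}$ rounds, and give weight $1$ to each vertex of $H$. In each round of the block, the required set $C$ halves the current weights. After the round, let $W$ be the component of $G-\B(C,r)$ containing the territory, and update the weight of each $c\in H$:
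\begin{itemize}[nosep]
\item if $\dist(c,C)\leq2r$, call $c$ \emph{near} in this round and divide its weight by $4$;
\item if $\dist(c,C)>2r$ and $c\notin W$, set its weight to $0$.
\end{itemize}
In the second case $\B(c,r)$ lies in a component other than $W$, so it is disjoint from $N(D)$ for this and every later territory $D$.

\begin{claim}\label{clm:rounds}
After each round, the territory $D$ is such that $N(D)$ is $(211\kappa,5r)$-coverable.
\end{claim}
\begin{claimproof}
Consider a completed $i$-block and its set $H$. Each round multiplies the total weight by at most $\frac14+\frac12\leq2^{-2/5}$. A vertex that has positive final weight and was near in at most $n_i/10$ rounds has weight at least $2^{-n_i/5}$. The number of such vertices is therefore at most
\[|H|\cdot2^{-n_i/5}\leq2n_{i+1}\kappa/n_{i+1}^2=2\kappa/n_{i+1}.\]
A $4r$-scattered set has at most $k$ near vertices in each round. So the vertices that were near in more than $n_i/10$ rounds form a $(10k,4r)$-coverable set. It follows that from the end of the block on, $N(D)\cap\B(H,r)$ is $(10k+2\kappa/n_{i+1},\,5r)$-coverable.

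Every vertex of $N(D)$ is within distance $r$ of a center played so far. If the round just finished is round $\tau$, say that the centers of round $\tau-a$ have \emph{age} $a$. At most $200\kappa$ centers have age less than $2n_0$. Any other center has age in $[2n_i,2n_{i+1})$ for some $i<h$, and then it belongs to the set $H$ of the last completed $i$-block. The total number of balls is thus at most $200\kappa+10kh+\sum_i2\kappa/n_{i+1}\leq211\kappa$.
\end{claimproof}

For (i), a round is a single move in which we play all required sets, and $\kappa\coloneqq k(h+1)$. By Claim~\ref{clm:rounds}, the bags are $(212\kappa,5r)$-coverable.

For (ii), a round has $m\coloneqq h+14$ moves, and $\kappa\coloneqq3km$. Let $D$ be the territory at the beginning of the round. By Claim~\ref{clm:rounds}, there is a set $O^*$ with $|O^*|\leq211\kappa$ and $N(D)\subseteq\B(O^*,5r)$. Start a shadow play, with territories $W_0=V(G),W_1,\dots,W_m$, and put $O_0\coloneqq\emptyset$. In move $i$ we play the union $C_i$ of
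\begin{itemize}[nosep]
\item the $i$th required set, if $i\leq h+1$;
\item a set halving $O^*\cap W_{i-1}$; and
\item a set halving $O_{i-1}$.
\end{itemize}
We then put $O_i\coloneqq C_i\cup(O_{i-1}\cap W)$, where $W$ is the component of $G-\B(C_i,r)$ containing $W_i$.

By induction, $|O_i|\leq6k$ and $N(W_i)\subseteq\B(O_i,ir)$. To see the inclusion, take $v\in N(W_i)\setminus\B(C_i,r)$. Then $v\in W\cap N(W_{i-1})$, so $v$ is within distance $(i-1)r$ of some $o\in O_{i-1}$. Either $o\in W$, or a shortest path from $v$ to $o$ meets $\B(C_i,r)$; both cases give $v\in\B(O_i,ir)$. In particular, all shadow bags are $(9k,mr)$-coverable.

Let $D'$ be the territory at the end of the round. We have $|O^*\cap W_m|\leq633km/2^m\leq k$. A vertex of $N(D')\setminus N(W_m)$ lies in $N(D)\cap W_m$. So it is within distance $5r$ of $O^*\cap W_m$ or of $N(W_m)$. Hence $N(D')$ is $(7k,(m+5)r)$-coverable. This holds after every round, so all real bags are $(16k,(m+5)r)$-coverable.

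Finally, the territories at any fixed depth of the game tree are pairwise disjoint, so at most $|Q|$ of them meet $Q$. Both strategies therefore cost at most $t\kappa|Q|\leq45kt^2|Q|$.
\end{proof}

\paragraph*{The hierarchy.}
From now on, let
\[b\coloneqq(48k^3\varphi)^2\qquad\text{and}\qquad L\coloneqq b^2.\]
Then $L=k^{\Oh(1)}$. Since $b\geq2^{50}$, the cost in Lemma~\ref{lem:local} is at most $k\sqrt b\,|Q|$. For every set $Q$ with $|Q|\leq L$, fix a strategy that clears $Q$ at cost at most $k\sqrt b\,|Q|$, and let $C(Q)$ be the set of all centers it plays.

A \emph{hierarchy} consists of sets $X_j\subseteq V(G)$ and families $\Qq_j$ of vertex sets of size at most $L$, for $j\in\N$, where $X_0=V(G)$ and only finitely many $X_j$ and $\Qq_j$ are nonempty. A \emph{$j$-cell} is a component of $G-\B(\bigcup_{i\geq j}X_i,r)$. We also write
\[A_j\coloneqq\bigcup_{i\geq j}\Bigl(X_i\cup\bigcup_{Q\in\Qq_i}C(Q)\Bigr).\]

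\begin{lemma}\label{lem:hierarchy}
There is a hierarchy such that for every $j\in\N$ and every $(j+1)$-cell $W$,
\begin{enumerate}[label=(H\arabic*),nosep]
\item $X_j\cap W$ lies in the union of at most two members of $\Qq_j$; and
\item $A_{j+2}\cap\B(W,3r)$ is $(2k,\Delta)$-coverable.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $X_0=V(G)$ and all other sets and families empty. Each element of $X_j$ has a status in $X_j$, which is \emph{new}, \emph{recent}, or \emph{old}; it is new when it enters $X_j$. As long as possible, apply one of the following rules to some $j$ and some $(j+1)$-cell $W$.
\begin{enumerate}[label=(R\arabic*)]
\item If $|X_j\cap W|>L$, add to $X_{j+1}$ a set halving $X_j\cap W$.
\item If $A_{j+2}\cap\B(W,3r)$ has a $\Delta$-scattered subset $T$ of size $2k+1$, add to $X_{j+1}$ a set halving $T$.
\item If $|X_j\cap W|\leq L$ and $X_j\cap W$ has a new element, let $Q$ be the set of its elements that are not old. If $|Q|\leq b$, add $Q$ to $\Qq_j$ and make its elements recent. Otherwise, add $X_j\cap W$ to $\Qq_j$ and make its elements old.
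\end{enumerate}
Cells only shrink or split. Hence at all times the recent elements of $X_j$ in a $(j+1)$-cell, if any, lie in a single member of $\Qq_j$, and the same holds for the old ones. So if no rule applies, then (H1) and (H2) hold. It remains to prove that the process stops.

Consider any moment of the process, and let $x_j\coloneqq|X_j|$. We count the applications of each rule with index $j$ so far.

For (R1), consider the sum of $\max(0,|X_j\cap W|-L/2)$ over all $(j+1)$-cells $W$. Each element of $X_j$ adds at most $1$ to it on entering, and splitting cells does not increase it. An application of (R1) breaks a cell with $m>L$ elements into cells with at most $m/2$ elements each. These contribute at most $\max(m/2-L/2,\,m-L)$ in total, so the sum drops by at least $L/2$. Thus (R1) was applied at most $2x_j/L$ times.

The sets used in successive applications of (R2) satisfy the hypothesis of Lemma~\ref{lem:sequence}, with $A$ the current set $A_{j+2}$. Thus (R2) was applied at most $\varphi|A_{j+2}|$ times.

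The first case of (R3) makes a new element recent, so it occurred at most $x_j$ times. The second makes more than $b$ elements old, so it occurred at most $x_j/b$ times. The members of $\Qq_j$ therefore have total size at most $2bx_j$, and $|A_j|\leq3kb^{3/2}\sum_{i\geq j}x_i$.

With $\varepsilon\coloneqq2k/b^2\leq1/4$, these bounds give
\[x_{j+1}\leq\varepsilon x_j+3k^2\varphi\,b^{3/2}\sum_{i\geq j+2}x_i\qquad\text{for all }j\in\N.\]
We deduce that $x_{j+1}\leq2\varepsilon x_j$, by downward induction on $j$. This is trivial for large $j$. If it holds for all indices larger than $j$, then $\sum_{i\geq j+2}x_i\leq4\varepsilon x_{j+1}$. The last term above is then at most $24k^3\varphi\,b^{-1/2}x_{j+1}=x_{j+1}/2$, which completes the step.

So $x_j\leq n/2^j$ at every moment. Rules are therefore applied only with $j\leq\log n$, and by the counts above only finitely often.
\end{proof}

\begin{lemma}\label{lem:global}
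Suppose that all bags of the fixed strategies are $(\ell,R)$-coverable. Then $G$ has a tree decomposition with $(4\ell+2k,\,\max(R+2r,\Delta+3r))$-coverable bags.
\end{lemma}
\begin{proof}
Take the hierarchy of Lemma~\ref{lem:hierarchy}, and let $J$ be largest with $X_J\neq\emptyset$. We play in \emph{phases} $j=J,J-1,\dots,0$. Let $U_j$ be the territory at the beginning of phase $j$. It will be contained in a $(j+1)$-cell $W$, which is true for $U_J=V(G)$.

By (H1), $X_j\cap W$ is covered by at most two members of $\Qq_j$. For each of them in turn, we start a shadow play and follow in it the strategy that clears this member. The resulting territory $U'_j$ is disjoint from $X_j$. We finish the phase by playing $X_j$, after which the territory lies in a $j$-cell. As $X_0=V(G)$, every play ends in phase $0$ at the latest.

Each bag of phase $j$ other than that of the final move lies in the union of $N(U_j)$ and at most two shadow bags, and so does $N(U'_j)$. A vertex removed by the final move is within distance $r$ of a vertex of $X_j$, which is outside $U'_j$. So it is within distance $r$ of $N(U'_j)$. Hence
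\begin{equation}\label{eq:phase}
\text{each bag of phase $j$ lies in }\B(N(U_j)\cup Z,r)\text{ for some $(2\ell,R)$-coverable set $Z$.}
\end{equation}

It remains to cover $N(U_j)$, which is empty for $j=J$. For $j<J$, it lies in the last bag of phase $j+1$. All centers played before phase $j+1$ belong to $A_{j+2}$, so $N(U_{j+1})\subseteq\B(A_{j+2},r)$. By~\eqref{eq:phase} for phase $j+1$, there is a $(2\ell,R)$-coverable set $Z'$ with
\[N(U_j)\subseteq\B(Z',r)\cup\B(A_{j+2},2r).\]
If $a\in A_{j+2}$ is within distance $2r$ of $N(U_j)$, then $a\in\B(W,3r)$. By (H2), these vertices $a$ form a $(2k,\Delta)$-coverable set. So $N(U_j)$ is covered by $2\ell$ balls of radius $R+r$ and $2k$ balls of radius $\Delta+2r$. Now~\eqref{eq:phase} gives the claimed bound.
\end{proof}

The main theorem follows by combining the last lemma with the two strategies of Lemma~\ref{lem:local}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
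Since $L=k^{\Oh(1)}$, we have $\log^*L=\Oh(\log^*k)$. With the strategies of Lemma~\ref{lem:local}(i), Lemma~\ref{lem:global} gives $(\Oh(k\log^*k),\,3103r)$-coverable bags. With those of Lemma~\ref{lem:local}(ii), it gives $(66k,\,\Oh(r\log^*k))$-coverable bags.
\end{proof}

\section{Lower bound}\label{sec:lower}

The example is a subdivided clique with many pairwise crossing cuts, each of which lies in a single ball.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $V_0\coloneqq\mathbb F_2^{4\ell}$. Join every two distinct points $u,v\in V_0$ by a long path $P_{uv}$, with all these paths internally disjoint. For each linear functional $f$ with $f(u)\neq f(v)$, mark an internal vertex $x_{uv,f}$ of $P_{uv}$. Do this so that the marked vertices and the ends are pairwise at distance at least $4r$ along $P_{uv}$. For each nonzero $f$, add a vertex $a_f$ and join it to every $x_{uv,f}$ by a new path of length $r$. Finally, add a vertex $z$ and join it to every $a_f$ by a new path of length $r$. Call the resulting graph $G$.

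\begin{claim}
The distance-$r$ balanced separator number of $G$ is at most $37$.
\end{claim}
\begin{claimproof}
Let $\mu$ have total weight $1$. The graph $G-\B(z,r)-V_0$ has one component $R_{uv}$ for each pair $u,v$. It is a tree, consisting of the interior of $P_{uv}$ and pendant paths. If $\mu(R_{uv})>1/2$ for some pair, then $\B(z,r)$, $u$, $v$, and a weighted centroid of $R_{uv}$ form a balanced separator. So assume that $\mu(R_{uv})\leq1/2$ for all pairs.

For $u\in V_0$, let $\nu(u)\coloneqq\mu(u)+\sum_v\mu(R_{uv})$. Then $\nu(V_0)\leq2$, so $H\coloneqq\{u:\nu(u)>1/16\}$ has at most $31$ elements. Choose functionals $f_1,\dots,f_5$ independently and uniformly at random. Two distinct points lie in the same fiber of $(f_1,\dots,f_5)$ with probability $1/32$. Summing over the fibers $F$, we get
\[\mathbb E\sum_F\nu(F\setminus H)^2\leq\frac2{16}+\frac4{32}=\frac14.\]
Fix a choice for which $\nu(F\setminus H)\leq1/2$ for every fiber $F$. Delete $\B(z,r)$, $H$, and $\B(a_{f_i},r)$ for each nonzero $f_i$. This cuts every path $P_{uv}$ between different fibers. So each remaining component either lies in one $R_{uv}$, or has weight at most $\nu(F\setminus H)$ for some fiber $F$.
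\end{claimproof}

Call the marked vertices and the points of $V_0$ \emph{special}. The \emph{type} of $x_{uv,f}$ is $f$, and the type of $w\in V_0$ is $w$. Let $\Gamma_f$ consist of the interiors of the paths $P_{uv}$ with $f(u)\neq f(v)$. Let $\Gamma_w$ consist of $w$ and the interiors of the paths $P_{wv}$.

Special vertices of different types are at distance at least $4r$ in $G$. So a ball of radius $2r-1$ contains special vertices of at most one type. As the ball is connected, its intersection with $\bigcup_{u,v}P_{uv}$ lies in $\Gamma_\theta$ for a single type $\theta$. (If it contains no special vertex, it meets at most one path $P_{uv}$, and only in its interior.)

For a set $\Theta$ of at most $\ell$ types, let $V_\Theta$ be the set of points of $V_0\setminus\Theta$ on which all functionals in $\Theta$ vanish. Let $G_\Theta$ be the union of the paths $P_{uv}$ with $u,v\in V_\Theta$. This subgraph is connected and avoids $\Gamma_\theta$ for all $\theta\in\Theta$. Any two of the subgraphs $G_\Theta$ intersect, because $|V_\Theta\cap V_{\Theta'}|\geq2^{2\ell}-2\ell\geq2$. By the Helly property of subtrees, every tree decomposition of $G$ has a bag that meets all of them. But an $(\ell,2r-1)$-coverable set avoids $G_\Theta$, where $\Theta$ is the set of types associated with its balls.
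\end{proof}

\end{document}
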